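\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Zr}{\mathrm{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\di}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\oD}{\overline{D}}
\newcommand{\od}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}

\title{Quantum argument shifts and Segal--Sugawara vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

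\begin{document}
\maketitle

\begin{abstract}
Iterated quasi-derivations are known to take the center of $\U(\gl_N)$ into the
quantum Mishchenko--Fomenko subalgebra $\Ac_\mu$. We give a short proof which
starts from the definition of $\Ac_\mu$ and treats all $\mu$ at once. One
exponential formula turns every invariant polynomial into a Segal--Sugawara
vector, and the image of that vector in $\U(\gl_N)$ is the generating function
of the quantum shifts. We also give short proofs of the results of Ikeda, Molev
and Sharygin on generators of $\Ac_\mu$ and on the orthogonal and symplectic
Lie algebras.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra and let $\mu\in\g^*$. Write
$\di_\mu$ for the derivation of the symmetric algebra $\Sr(\g)$ which sends
$Y\in\g$ to $\mu(Y)$. Mishchenko and Fomenko \cite{MF} found that the
\emph{argument shifts} $\di_\mu^pP$ of the invariants $P\in\Sr(\g)^\g$ commute
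for the Lie--Poisson bracket. Vinberg \cite{V} asked for a commutative
subalgebra of $\U(\g)$ quantizing the algebra which they generate. After the
constructions of Nazarov and Olshanski \cite{NO} and Tarasov \cite{T} in
classical types, a solution for all regular $\mu$ was given by Rybnikov
\cite{R06} and by Feigin, Frenkel and Toledano Laredo \cite{FFT}. We recall
their subalgebra, which is defined for every $\mu$.

Let $\kappa$ be $-1/2$ times the Killing form. The affine algebra $\wh\g$ at
the critical level is the central extension of $\g[t,t^{-1}]$ with the relations
\begin{equation}\label{aff}
[Yt^r,Zt^s]=[Y,Z]\,t^{r+s}+r\,\delta_{r,-s}\,\kappa(Y,Z),
\end{equation}
where the central element is identified with $1$ in $\U(\wh\g)$. Set
$\wh\g_-=t^{-1}\g[t^{-1}]$ and identify the vacuum module
$\U(\wh\g)/\U(\wh\g)\g[t]$ with $\U(\wh\g_-)$. The vectors of this module
annihilated by $\g[t]$ are the \emph{Segal--Sugawara vectors}. They form a
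commutative subalgebra $\z(\wh\g)$ of $\U(\wh\g_-)$, stable under the
derivation $T=-d/dt$. The \emph{quantum Mishchenko--Fomenko subalgebra}
$\Ac_\mu$ is the image of $\z(\wh\g)$ under the homomorphism
\begin{equation}\label{rho}
\varrho_u:\U(\wh\g_-)\to\U(\g),\qquad
Yt^{-k}\mapsto Yu^{-k}+\delta_{k1}\,\mu(Y),
\end{equation}
where $u$ is a nonzero number. Since $\varrho_u\circ T=-\di_u\varrho_u$, this
image contains all coefficients of the polynomials $\varrho_u(S)$ in $u^{-1}$
for $S\in\z(\wh\g)$, and does not depend on $u$.

For $\g=\gl_N$, with its standard basis $E_{ij}$, the operator $\di_\mu$ itself
has a quantum version. The \emph{quasi-derivations} $\di_{ij}$ of Gurevich,
Pyatov and Saponov \cite{GPS} are the linear operators on $\U(\gl_N)$ such that
$\di_{ij}1=0$, $\di_{ij}E_{kl}=\delta_{kj}\delta_{il}$ and
\begin{equation}\label{leib}
\di_{ij}(ab)=(\di_{ij}a)\,b+a\,(\di_{ij}b)-\sum_{k=1}^N(\di_{ik}a)(\di_{kj}b).
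\end{equation}
Put $D=[\di_{ij}]$, regard $\mu$ as the matrix with the entries
$\mu_{ij}=\mu(E_{ij})$, and let $D_\mu=\tr\mu D$. We denote the center of
$\U(\g)$ by $\Zr(\g)$. The following theorem goes back to Ikeda and Sharygin
\cite{IS}; we state it as in Ikeda, Molev and Sharygin \cite[Theorem~1.1]{IMS}.

\begin{thm}\label{main}
Let $\mu\in\gl_N^*$ be arbitrary. Then $D_\mu^p\,z\in\Ac_\mu$ for all
$z\in\Zr(\gl_N)$ and $p\geqslant0$.
\end{thm}

The proofs in \cite{IS} and \cite{IMS} follow a common plan. They compute $Dz$
by means of Yangian-type relations between the powers of the matrix
$E=[E_{ij}]$. For generic diagonal $\mu$ they invoke Rybnikov's description of
$\Ac_\mu$ as a centralizer \cite{R05}, and verify the required commutation
relations by two inductions on $p$. A density argument is then used for the
remaining $\mu$.

The proof in Sec.~\ref{secA} has none of these steps, and it needs no
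generators of $\Zr(\gl_N)$ or $\Ac_\mu$. For each homogeneous invariant $P$ of
degree $d$ we write down a central element $\sigma(P)$ and a Segal--Sugawara
vector $S_P$ such that
\begin{equation}\label{key}
\varrho_u(S_P)=\sum_{p=0}^{d}\frac{u^{p-d}}{p!}\,D_\mu^p\,\sigma(P).
\end{equation}
The elements $\sigma(P)$ span the center, so the theorem follows. Besides the
definitions, we use only the Poincar\'e--Birkhoff--Witt theorem and the
formulas for conjugating by an exponential and for differentiating it.

Several ingredients have earlier sources. Up to the automorphism
$E_{ij}\mapsto-E_{ji}$, the map $\sigma$ is Olshanski's \emph{special
symmetrization} \cite[Sec.~14]{OO}. The multiplicative form of \eqref{leib} is
due to Gurevich, Pyatov and Saponov; for derivatives on enveloping algebras and
their relation to orderings, see \cite{GS} and \cite{MS}. The loops $1-Xt^{-1}$
behind our formula are familiar from Lusztig's embedding of nilpotent matrices
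into the affine Grassmannian \cite{L}. Segal--Sugawara vectors for particular
invariants were found in \cite{CT} and \cite{CM}; see also \cite{M21} and
\cite{Y}. The closest precedent for lifting \emph{all} invariants is the work of
Alexandrov, Leurent, Tsuboi and Zabrodin \cite{ALTZ}, continued in \cite{KMT}.
There, matrix derivatives of an arbitrary invariant give Gaudin Hamiltonians on
tensor powers of $\CC^N$, and this suggested our approach. As far as we know,
the formula for $S_P$ and its verification are new.

Identity \eqref{key} also yields the generators of $\Ac_\mu$ given in
\cite[Theorem~2.6]{IMS}, now for any choice of basic invariants; see
Theorem~\ref{genA}. In types $B$, $C$ and $D$ the analogue of
Theorem~\ref{main} is false \cite[Remark~3.3]{IMS}. The two statements which
survive are \cite[Proposition~3.1 and Theorem~3.4]{IMS}, and we reprove them in
Sec.~\ref{secBCD} by calculations in the symmetric algebra. These further
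results rely on published theorems about $\z(\wh\g)$, $\Ac_\mu$ and $\Sr(\g)$,
which are stated where they are used.

\section{Argument shifts in type $A$}\label{secA}

In this section $\g=\gl_N$. The letters $X,Y,Z$ stand for $N\times N$ matrices,
their products are matrix products, and the $e_{ij}$ are the matrix units. The
elements of $\U(\g)$ and $\U(\wh\g)$ corresponding to a matrix $Y$ are
\[
E(Y)=\sum_{i,j}Y_{ij}E_{ij}\qquad\text{and}\qquad Y[r]=E(Y)\,t^r.
\]
We abbreviate $\mu(E(Y))$ to $\mu(Y)$. The form in \eqref{aff} is
$\kappa(Y,Z)=\tr Y\tr Z-N\tr YZ$.

Let $X=[x_{ij}]$ be a matrix of commuting variables. Given $P\in\Sr(\g)$ and a
power series $f$ in the $x_{ij}$ with coefficients in a vector space, set
\[
\langle P,f\rangle=P(\di/\di x)\,f\big|_{X=0},
\]
where each $E_{ij}$ in $P$ is replaced by $\di/\di x_{ij}$. Let $\xi_{ij}$ be
the derivation of $\CC[[x]]$ defined by $\xi_{ij}X=[e_{ij},X]$. Under the
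pairing, $x_{kl}$ and $\di/\di x_{kl}$ are adjoint to $\di/\di E_{kl}$ and
$E_{kl}$, respectively. Hence
\begin{equation}\label{parts}
\langle P,\xi_{ij}f\rangle=\langle(\ad E_{ij})P,f\rangle.
\end{equation}
Introduce two series, with coefficients in $\U(\g)$ and $\U(\wh\g_-)$,
\[
\Gamma=\Gamma(X)=\exp\sum_{k\geqslant1}\frac{E(X^k)}{k},\qquad
\wh\Gamma=\exp\sum_{k\geqslant1}\frac{X^k[-k]}{k},
\]
and define
\[
\sigma(P)=\langle P,\Gamma\rangle,\qquad S_P=\langle P,\wh\Gamma\rangle.
\]

\begin{lem}\label{eigen}
We have $\sigma\big(\Sr(\g)^\g\big)=\Zr(\g)$ and $D_\mu\Gamma=\mu(X)\,\Gamma$.
\end{lem}

\begin{proof}
The part of $\Gamma$ of degree $d$ in the $x_{ij}$ is $E(X)^d/d!$ plus terms of
lower filtration degree. So $\sigma(P)$ has symbol $P$ when $P$ is homogeneous,
and $\sigma:\Sr(\g)\to\U(\g)$ is bijective. The derivations $\ad E_{ij}$ and
$\xi_{ij}$ agree on every $E(X^k)$, hence on $\Gamma$. By \eqref{parts},
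$\sigma$ intertwines the adjoint actions, which gives the first claim.

Rule \eqref{leib} says that $a\mapsto1\otimes a-Da$ is an algebra homomorphism
\begin{equation}\label{hom}
\U(\g)\to\End\CC^N\otimes\U(\g),\qquad
E(Y)\mapsto1\otimes E(Y)-Y^\top\otimes1.
\end{equation}
It takes $\Gamma$ to
$\exp\big({-\sum_k(X^\top)^k/k}\big)\otimes\Gamma=(1-X^\top)\otimes\Gamma$.
Thus $\di_{ij}\Gamma=x_{ji}\Gamma$, and the second claim follows.
\end{proof}

\begin{prop}\label{ss}
If $P\in\Sr(\g)^\g$, then $S_P\in\z(\wh\g)$.
\end{prop}

\begin{proof}
Fix a numerical matrix $Y$ and $r\geqslant0$. We will show that in the vacuum
module
\begin{equation}\label{div}
Y[r]\,\wh\Gamma=\sum_{i,j}\xi_{ij}\big((YX^r)_{ij}\,\wh\Gamma\big).
\end{equation}
Pairing this with $P$ gives $Y[r]S_P=0$ by \eqref{parts}, as required.

Write $\wh\Gamma=e^L$ with $L=\sum_kX^k[-k]/k$, and consider the derivation
$\xi=\sum_{i,j}(YX^r)_{ij}\,\xi_{ij}$, so that $\xi X=[YX^r,X]$. In
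$\U(\wh\g)[[x]]$ we have the usual expansions
\[
e^{-L}\,Y[r]\,e^L=\sum_{m\geqslant0}\frac{(-\ad L)^m}{m!}\,Y[r],\qquad
e^{-L}\,\xi(e^L)=\sum_{m\geqslant0}\frac{(-\ad L)^m}{(m+1)!}\,\xi(L).
\]
Their right hand sides involve only Lie brackets. Apart from central terms, they
can therefore be computed with matrices over $\CC[t,t^{-1}][[x]]$, where $e^L$
becomes $g=(1-Xt^{-1})^{-1}=t\,(t-X)^{-1}$. There we find
\begin{align*}
g^{-1}\,Yt^r\,g&=Yt^r+[Y,X]\,t^r(t-X)^{-1},\\
g^{-1}\,\xi(g)&=[Y,X]\,X^r(t-X)^{-1}.
\end{align*}
The difference of these expressions is a polynomial in $t$, because $t-X$
divides $t^r-X^r$.

Now consider the central terms. The second expansion has none, as it contains
only negative powers of $t$. In the first, the term $m=1$ contributes
$\kappa(Y,X^r)$; this includes $r=0$, since $\kappa(Y,1)=0$. The terms with
$m\geqslant2$ contribute combinations of the values
$\kappa([Z,X^j],X^k)=\kappa(Z,[X^j,X^k])=0$. So
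$e^{-L}Y[r]e^L-e^{-L}\xi(e^L)-\kappa(Y,X^r)$ has coefficients in $\g[t]$.
Multiplying by $e^L$ on the left, we get in the vacuum module
\[
Y[r]\,\wh\Gamma=\xi(\wh\Gamma)+\kappa(Y,X^r)\,\wh\Gamma.
\]
This is \eqref{div}, because
\[
\sum_{i,j}\xi_{ij}\big((YX^r)_{ij}\big)
=\sum_{i,j}\big(Ye_{ij}X^r-YX^re_{ij}\big)_{ij}
=\tr Y\tr X^r-N\tr YX^r=\kappa(Y,X^r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{eigen} we may take $z=\sigma(P)$ with an invariant $P$ which is
homogeneous of degree $d$. Definition \eqref{rho} gives
$\varrho_u(\wh\Gamma)=e^{\mu(X)}\,\Gamma(X/u)$. Using the homogeneity of $P$ and
then Lemma~\ref{eigen}, we obtain
\[
\varrho_u(S_P)
=\sum_{p\geqslant0}\frac{u^{p-d}}{p!}\,\langle P,\mu(X)^p\,\Gamma\rangle
=\sum_{p\geqslant0}\frac{u^{p-d}}{p!}\,D_\mu^p\,z,
\]
where the terms with $p>d$ vanish. This is \eqref{key}. By
Proposition~\ref{ss}, all its coefficients lie in $\Ac_\mu$.
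\end{proof}

\begin{remark}
For $P=\tr E^2$ the construction gives $\sigma(P)=\tr E^2+N\tr E$ and
\[
S_P=\sum_{i,j}e_{ij}[-1]\,e_{ji}[-1]+N\sum_ie_{ii}[-2].
\]
Formula \eqref{key} reads
$\varrho_u(S_P)=u^{-2}\sigma(P)+2u^{-1}\tr\mu E+\tr\mu^2$.
\end{remark}

To obtain generators of $\Ac_\mu$ we need two known facts. Let $P_1,\dots,P_n$
be algebraically independent homogeneous generators of $\Sr(\g)^\g$, where $\g$
is any of the classical Lie algebras.
\begin{enumerate}
\item[(a)] If $S_i\in\z(\wh\g)$ has as its symbol the image of $P_i$ under
$Y\mapsto Yt^{-1}$, then the elements $T^rS_i$ with $r\geqslant0$ and
$i=1,\dots,n$ freely generate $\z(\wh\g)$. This is the Feigin--Frenkel theorem
\cite{FF}; see also \cite{CM} and \cite{M18}.
\item[(b)] For regular $\mu$, the shifts $\di_\mu^pP_i$ with
$0\leqslant p<\deg P_i$ are algebraically independent; see \cite[Sec.~3]{FFT}.
\end{enumerate}

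\begin{thm}\label{genA}
Let $z_1,\dots,z_N\in\Zr(\gl_N)$ have degrees $1,\dots,N$, and suppose that
their symbols $P_1,\dots,P_N$ generate $\Sr(\gl_N)^{\gl_N}$. Then the elements
$D_\mu^p\,z_m$ with $0\leqslant p<m\leqslant N$ generate $\Ac_\mu$. They are
algebraically independent if $\mu$ is regular.
\end{thm}

\begin{proof}
Let $\Bc_m$ be the subalgebra with $1$ generated by the $D_\mu^p\sigma(P_i)$
with $p<i\leqslant m$; for $p\geqslant i$ these elements are scalars. By
\eqref{key}, $\Bc_m$ contains the coefficients of $\varrho_u(T^rS_{P_i})$ for
$i\leqslant m$ and all $r$. Hence $\Bc_N=\Ac_\mu$ by (a).

Give $Y[-k]$ weight $k$. If $P$ is a homogeneous invariant of degree $d<m$, then
$S_P$ has weight $d$. By (a) it is a polynomial in the $T^rS_{P_i}$ with $i<m$,
and so $D_\mu^p\sigma(P)\in\Bc_{m-1}$. Since $z_m-\sigma(P_m)$ is a sum of such
elements $\sigma(P)$, we get $D_\mu^pz_m-D_\mu^p\sigma(P_m)\in\Bc_{m-1}$. By
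induction on $m$, the $D_\mu^pz_i$ with $p<i\leqslant m$ generate $\Bc_m$.

Finally, $D_\mu\circ\sigma=\sigma\circ\di_\mu$ by Lemma~\ref{eigen}. For regular
$\mu$ the symbol of $D_\mu^pz_m$ is therefore $\di_\mu^pP_m$, and (b) applies.
\end{proof}

The two families in \cite[Theorem~2.6]{IMS} arise when the $P_m$ are the
coefficients of $\det(1+qE)$ or of $\det(1-qE)^{-1}$.

\section{Argument shifts in types $B$, $C$ and $D$}\label{secBCD}

Now let $\g$ be $\mathfrak{o}_N$ or $\mathfrak{sp}_N$, with $n=\lfloor
N/2\rfloor$ and $i'=N-i+1$. In the orthogonal case put $\theta=-1$ and $\ve_i=1$
for all $i$. In the symplectic case put $\theta=1$, and let $\ve_i=1$ for
$i\leqslant n$ and $\ve_i=-1$ for $i>n$. Thus $\ve_{i'}=-\theta\ve_i$. The
subalgebra $\g\subset\gl_N$ is spanned by the entries
$F_{ij}=E_{ij}-\ve_i\ve_jE_{j'i'}$ of a matrix $F$. It consists of the $E(Y)$
with $Y'=-Y$, where $(Y')_{ij}=\ve_i\ve_jY_{j'i'}$. The quasi-derivations
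restrict to $\U(\g)$. As in \cite{IMS}, we attach to $\mu\in\g^*$ the matrix
with the entries $\mu_{ij}=\mu(F_{ij})$ and set $D_\mu=\tr\mu D$.

Define invariants $H_m\in\Sr(\g)^\g$ by
\[
f=\det(u-F)^\theta=\sum_{m=0,2,4,\dots}H_m\,u^{\theta N-m}.
\]
The basic invariants $P_1,\dots,P_n$ will be $H_2,H_4,\dots,H_{2n}$, except that
in type $D$ the last one is replaced by the Pfaffian $\Pf$ of the skew-symmetric
matrix $[F_{ij'}]$. Let $\varpi:\Sr(\g)\to\U(\g)$ be the canonical
symmetrization. The elements $\varpi(P_i)$ generate $\Zr(\g)$. They are the
central elements $\varphi_m^{(0)}$ and $\Pf F$ of \cite[Theorem~3.4]{IMS}; see
\cite[Sec.~3]{MY} and \cite[Sec.~2.2]{M21}. We will use two more known facts.
The first is also the starting point in \cite{IMS}.
\begin{enumerate}
\item[(c)] For every $\mu$, the elements $\varpi(\di_\mu^pP_i)$ with
$0\leqslant p<\deg P_i$ generate $\Ac_\mu$ \cite[Theorem~3.2]{MY}.
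\item[(d)] Every $\g$-module homomorphism $\g^*\to\Sr(\g)$ has the form
$\mu\mapsto\sum_iQ_i\,\di_\mu P_i$ with $Q_i\in\Sr(\g)^\g$. This is due to
Kostant \cite{K}.
\end{enumerate}

Let $\od_{ij}$ be the derivation of $\Sr(\g)$ which agrees with $\di_{ij}$ on
$\g$. The matrix $\oD=[\od_{ij}]$ has commuting entries, and it satisfies
$\oD'=-\oD$ and $\tr\mu\oD=2\,\di_\mu$.

\begin{lem}\label{sinh}
We have $D_\mu\circ\varpi=\varpi\circ\tr(\mu\sinh\oD)$. Moreover, the bilinear
map $(\mu,a)\mapsto D_\mu a$ is $\g$-equivariant.
\end{lem}

\begin{proof}
Let $Y'=-Y$ and let $s$ be a variable. By \eqref{hom}, in $\U(\g)[[s]]$ we have
$De^{sE(Y)}=(1-e^{-sY^\top})\,e^{sE(Y)}$. Since $\mu'=-\mu$, the even powers of
$Y^\top$ have zero trace against $\mu$. Hence
\[
D_\mu\,e^{sE(Y)}=\tr(\mu\sinh sY^\top)\,e^{sE(Y)}=2\,\mu(\sinh sY)\,e^{sE(Y)}.
\]
In $\Sr(\g)[[s]]$ we have $\oD e^{sE(Y)}=sY^\top e^{sE(Y)}$. Both claims follow,
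because the powers $E(Y)^k$ span $\Sr(\g)$ and $\varpi$ takes them to the same
powers in $\U(\g)$.
\end{proof}

\begin{prop}\label{once}
If $z\in\Zr(\g)$, then $D_\mu z\in\Ac_\mu$ for every $\mu\in\g^*$.
\end{prop}

\begin{proof}
Apply (d) to the top symbol and use induction on the filtration degree. This
shows that every $\g$-module homomorphism $\g^*\to\U(\g)$ has the form
$\mu\mapsto\sum_ic_i\,\varpi(\di_\mu P_i)$ with $c_i\in\Zr(\g)$. By (c), its
value at $\mu$ lies in $\Ac_\mu$. By Lemma~\ref{sinh}, $\mu\mapsto D_\mu z$ is
such a homomorphism.
\end{proof}

\begin{thm}\label{genBCD}
For every $\mu\in\g^*$, the elements $D_\mu^p\,\varpi(P_i)$ with $i=1,\dots,n$
and $0\leqslant p<\deg P_i$ generate $\Ac_\mu$. They are algebraically
independent if $\mu$ is regular.
\end{thm}

The proof rests on an identity in the symmetric algebra. It is similar in spirit
to Yakimova's formulas \cite{Y} for the same invariants, which involve the
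adjoint representation in place of the vector representation.

\begin{lem}\label{cube}
We have $\oD^3H_{m+2}=(\theta N-m)(\theta N-m+1)\,\oD H_m$. In type $D$ we also
have $\oD^2\Pf=0$.
\end{lem}

\begin{proof}
Set $R=(u-F)^{-1}$, so that $R'=(u+F)^{-1}$ and $R+R'=2uR'R$. For a matrix $M$
over $\Sr(\g)$, write $(\oD M)_{ij}=\sum_k\od_{ik}M_{kj}$. The relation
$\od_{ij}F=e_{ji}-\ve_i\ve_je_{i'j'}$ gives
\[
\oD f=\theta\,(R'-R)f,\qquad \oD R=(\tr R+\theta R')R.
\]
Also $\di_u(Rf)=(\theta\tr R-R)Rf$. With $M=(R+R')f$ we deduce
\[
\theta\,\oD(Rf)=\di_u(Rf)+M/u,\qquad -\theta\,\oD(R'f)=\di_u(R'f)+M/u,
\]
where the second equation comes from the first by $F\mapsto-F$. Their sum and
difference are
\[
\oD^2f=-(\di_u+2/u)\,M\qquad\text{and}\qquad \oD M=-\di_u\,\oD f.
\]
Hence $\oD^3f=(\di_u+2/u)\,\di_u\,\oD f$, and it remains to compare the
coefficients of $u^{\theta N-m-2}$.

In type $D$ put $a_{ij}=F_{ij'}=-a_{ji}$, so that $\od_{ij}=\di/\di a_{ji'}$.
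The $(i,j)$ entry of $\oD^2\Pf$ is $\sum_k\di^2\Pf/\di a_{ki'}\di a_{jk'}$. A
second derivative of the Pfaffian is skew-symmetric in its four indices, so the
terms $k$ and $k'$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genBCD}]
By Lemma~\ref{cube}, $\oD^{2j+1}H_m$ is a multiple of $\oD H_{m-2j}$, and it is
zero for $2j\geqslant m$. So $\tr(\mu\sinh\oD)\,H_m$ equals $2\,\di_\mu H_m$ plus
a linear combination of the $\di_\mu H_k$ with $k<m$. The operator
$\tr(\mu\sinh\oD)$ has constant coefficients, and hence commutes with $\di_\mu$.
Lemma~\ref{sinh} now gives
\[
D_\mu^p\,\varpi(H_m)=2^p\,\varpi(\di_\mu^pH_m)+\sum_{k<m}c_k\,\varpi(\di_\mu^pH_k)
\]
for some constants $c_k$ depending on $m$ and $p$. In the same way,
$D_\mu^p\,\varpi(\Pf)=2^p\,\varpi(\di_\mu^p\Pf)$. The terms with $k\leqslant p$
are scalars. Modulo scalars, our elements are thus related to the generators in
(c) by an invertible triangular matrix, and so they generate $\Ac_\mu$. For
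regular $\mu$ their symbols are $2^p\di_\mu^pP_i$, and (b) applies.
\end{proof}

\end{document}
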